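\documentclass[10pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathbb D}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
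\newcommand{\pH}{\prescript{p}{}{\mathcal H}}
\newcommand{\pD}{\prescript{p}{}{D}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\an}{\mathrm{an}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\title[Projective decomposition by support estimates]{Projective Decomposition of Rigid Spaces
by Support Estimates and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the decomposition theorem for projective morphisms of rigid analytic
spaces, conjectured by Bhatt and Hansen and proved by Yang over \(p\)-adic fields. The argument is
the same for all coefficient primes and works over every nonarchimedean field of characteristic
zero. As in Yang's proof, a morphism with smooth source is locally pulled back from a morphism of
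smooth varieties. Krull's height theorem shows that, for a sufficiently fine approximation, this
pullback preserves the support conditions. The cosupport conditions then follow from self-duality
by counting lengths.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Under a projective morphism of algebraic varieties, the direct image of the intersection complex
splits into shifted intersection complexes of local systems. This is the decomposition theorem of
Beilinson, Bernstein, Deligne, and Gabber \cite{BBD}. Bhatt and Hansen constructed perverse sheaves
on rigid spaces of characteristic zero and predicted the same splitting there
\cite[Conjecture 4.17]{BH}. Yang recently proved it over finite extensions of \(\Q_p\)
\cite[Theorem 1.1]{Yang}. The purpose of this paper is to give a simpler proof.

Let \(K\) be a complete, nontrivially valued nonarchimedean field of characteristic zero. Let
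\(\ell\) be any prime; it may be the residue characteristic. A morphism \(f:X\to Y\) of rigid spaces
over \(K\) is \emph{projective} if it is proper and \(X\) carries a relatively ample line bundle.
Locally on \(Y\), a power of this bundle embeds \(X\) in some \(\PP^N_Y\)
\cite[Theorem 3.2.7]{Conrad}. If \(L\) is a local system on a smooth connected Zariski-locally
closed subspace \(U\) of a quasi-compact and quasi-separated (qcqs) space, we write \(\IC(U,L)\) for
the intermediate extension of \(L[\dim U]\). The complex \(\IC_X\) is the sum of the
\(\IC(U,\Q_\ell)\), where \(U\) runs over the smooth loci of the reduced irreducible components
of \(X\).

\begin{theorem}\label{thm:main}
Suppose that \(Y\) is a qcqs rigid space over \(K\) and that \(f:X\to Y\) is projective. Then
\[
 Rf_*\IC_X\simeq\bigoplus_a\pH^a(Rf_*\IC_X)[-a].
\]
Moreover, every \(\pH^a(Rf_*\IC_X)\) is a finite sum \(\bigoplus_\alpha\IC(U_\alpha,L_\alpha)\),
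where \(U_\alpha\subset Y\) is smooth and Zariski-locally closed and \(L_\alpha\) is a
\(\Q_\ell\)-local system of finite rank on \(U_\alpha\).
\end{theorem}

For \(K\) finite over \(\Q_p\) this is Yang's theorem, and \cite{Yang} contains the only earlier
proof we know. We keep its outline. Resolution of singularities reduces the problem to smooth \(X\).
It then suffices to invert two kinds of canonical maps, the Lefschetz maps and the boundary maps,
and this is a local question. Locally, Popescu's theorem exhibits \(Rf_*\Q_\ell\) as the pullback of
a direct image on a smooth variety \(S\). What has to be shown is that the summands given by the
algebraic theorem pull back, up to a common shift, to perverse sheaves that still split along
closed subsets.

Most of Yang's proof is devoted to this last point. It factors the pullback into hypersurface
restrictions and resolves the inverse image of the boundary. For \(\ell\ne p\) it controls each
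restriction by rigid vanishing cycles, uniform torsion bounds, and Gysin maps. For \(\ell=p\) it
imports the support conditions from another prime by independence of \(\ell\), and derives the
cosupport conditions from Gysin maps and \(p\)-adic Poincar\'e duality
\cite[\S\S2.2--3.3]{Yang}. We replace these arguments by two observations.

The first gives the support conditions. Cover the base by finitely many strata on which the direct
image is locally constant, each cut out by as many equations as its codimension. Far enough along
the Popescu system, the same equations define subschemes of \(S\) on which the algebraic direct
image is locally constant. By Krull's height theorem their codimensions are no larger than before.
Hence pullback cannot decrease the codimension of the support of a cohomology sheaf of any summand
(Proposition~\ref{prop:support}).

The second gives the cosupport conditions. The rigid direct image is self-dual, so the average
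perverse degree of its simple constituents is zero. By the algebraic hard Lefschetz theorem, the
degrees in which we expect these constituents also average to zero. The support conditions say that
no constituent lies above its expected degree, so none lies below it. A second count of lengths
inverts the boundary maps. That count is a variant of the splitting criterion of de Cataldo and
Migliorini \cite[\S4.1]{dCM}, which rests on the equality of the dimensions of a stalk and a
costalk.

The proof also recovers the following application, due to Yang \cite[Corollary 1.2]{Yang}.

\begin{corollary}\label{cor:derham}
Let \(K/\Q_p\) be finite, let \(C=\widehat{\overline K}\), and take \(\ell=p\). If \(X\) is proper
over \(K\), then the Galois representations \(H^n(X_C,\IC_X)\) are de Rham.
\end{corollary}

Section~\ref{sec:approximation} states the results we quote, constructs the algebraic model, and
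proves the support estimate. Section~\ref{sec:decomposition} proves Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} deduces Corollary~\ref{cor:derham} and shows by an example that the choice
of model matters.

\section{Approximation and support estimates}\label{sec:approximation}

\subsection{Coefficients and boundary maps}

For a qcqs rigid space \(M\), put \(D(M)=D^b_{\mathrm{zc}}(M,\Z_\ell)\otimes\Q_\ell\)
\cite[Definition 4.8]{BH}. For a Noetherian \(\Q\)-scheme \(S\), put
\(D(S)=D^b_c(S,\Z_\ell)\otimes\Q_\ell\) \cite[\S6]{BS}. If \(E\) is an integral complex,
\(E[1/\ell]\) denotes its rationalization and \(E/\ell\) its derived reduction. Closed subsets are
Zariski-closed, and stalks are geometric. When \(S\) is of finite type over \(\Q\), we give \(D(S)\)
the middle perverse \(t\)-structure, in which \(G\in\pD^{\le0}\) means that
\(\dim\supp\cH^q(G)\le-q\) for all \(q\); see \cite[\S2.2]{Morel}.

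We use the following parts of the formalism of Bhatt and Hansen. They hold for every \(\ell\).
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The perverse \(t\)-structure on \(D(M)\) is bounded and self-dual under Verdier duality
\(\DD\), and perverse sheaves have finite length. If \(\dim\supp\cH^q(E/\ell)\le-q\) for all \(q\),
then \(E[1/\ell]\in\pD^{\le0}\) \cite[Construction 4.3, Theorems 4.2 and 4.11]{BH}.
\item For a closed immersion \(i\), the functor \(i_*\) is fully faithful and \(t\)-exact and
commutes with \(\DD\). Its adjoints \(i^*\) and \(i^!\) are exchanged by \(\DD\). Restriction to a
quasi-compact open subspace is \(t\)-exact and commutes with these functors and with proper
pushforward \cite[Theorems 3.21, 3.36, and 4.11]{BH}.
\item For an affinoid algebra \(A\), analytification \(D(\Spec A)\to D(\Spa A)\) commutes with
\(\DD\) and with the functors \(i_*i^*\). For a proper morphism \(f:\cX\to\Spec A\), it carries
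\(Rf_*\Q_\ell\) to \(Rf^{\an}_*\Q_\ell\)
\cite[Propositions 3.7 and 3.16, Theorems 3.21 and 3.36]{BH}.
\end{enumerate}
Invertibility of a morphism in \(D(M)\) can be tested on a finite affinoid cover. Indeed, if a power
of \(\ell\) kills an integral model of the cone on each member of the cover, then a larger power
kills it on \(M\), by Mayer--Vietoris.

Let \(M\) be a qcqs rigid space or a scheme of finite type over \(\Q\). Let \(i:Z\hookrightarrow M\)
be closed, with open complement \(j:U\hookrightarrow M\). For a perverse sheaf \(P\) on \(M\), put
\[
 P_Z=\pH^0(i_*i^!P),\qquad P^Z=\pH^0(i_*i^*P).
\]
The \emph{boundary map} \(c_Z(P)\) is the composite \(P_Z\to P\to P^Z\). It is functorial in \(P\),
and it is the identity if \(P\) is supported on \(Z\). We have \(\DD(P^Z)\simeq(\DD P)_Z\). The
localization triangles give exact sequences
\begin{equation}\label{eq:localization}
 \pH^0(j_!j^*P)\longrightarrow P\longrightarrow P^Z,\qquad
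 P_Z\longrightarrow P\longrightarrow\pH^0(Rj_*j^*P),
\end{equation}
and \(j_{!*}j^*P\) is the image of \(\pH^0(j_!j^*P)\to\pH^0(Rj_*j^*P)\). In the rigid case \(U\)
need not be quasi-compact; as in \cite{BH}, the functors \(j_!\) and \(Rj_*\) are applied to
integral models, and \(\ell\) is then inverted on \(M\).

\begin{definition}
A complex \(F\in D(M)\) is \emph{decomposed} if \(F\simeq\bigoplus_a\pH^a(F)[-a]\) and
\(c_Z(\pH^a(F))\) is invertible for every \(a\) and every closed \(Z\subset M\).
\end{definition}

The next lemma is formal. Similar statements play the same role in \cite[\S\S2.1 and 3.4]{Yang}.

\begin{lemma}\label{lem:formal}
Let \(P\) be a perverse sheaf on \(M\).
\begin{enumerate}
\item If \(c_Z(P)\) is invertible, then \(P=P_Z\oplus I\), where \(I\simeq j_{!*}j^*P\) and
\(i_*i^*I\in\pD^{\le-1}\).
\item If \(c_Z(P)\) is invertible for all \(Z\), then \(P\) is a finite sum
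\(\bigoplus_\alpha\IC(U_\alpha,L_\alpha)\).
\item A direct summand of a decomposed complex is decomposed.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have \(P=P_Z\oplus I\) with \(I=\ker(P\to P^Z)\). By \eqref{eq:localization}, \(I\) is the
image of \(\pH^0(j_!j^*P)\) and embeds in \(\pH^0(Rj_*j^*P)\). Thus \(I\simeq j_{!*}j^*P\). Since
\(P^Z=P_Z\oplus I^Z\) and \(c_Z(P)\) is the inclusion of the first summand, \(I^Z=0\). The last
assertion follows because \(i_*i^*\) is right \(t\)-exact.

(ii) We may assume that \(M\) is reduced, and we induct on \(\dim M\). Choose a nowhere dense closed
subset \(Z\) such that \(U\) is smooth and an integral model of \(P\) is lisse on \(U\). On each of
the finitely many connected components \(U_\alpha\) of \(U\), the lisse perverse sheaf \(j^*P\) has
the form \(L_\alpha[\dim U_\alpha]\). By (i),
\(P\simeq P_Z\oplus\bigoplus_\alpha\IC(U_\alpha,L_\alpha)\). The boundary maps of \(P_Z\) are
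summands of those of \(P\), so the induction hypothesis applies to \(P_Z\), viewed on \(Z\).

(iii) Let \(F\) be decomposed, and let \(u:F'\to F\) and \(v:F\to F'\) satisfy \(vu=1\). Choose maps
\(s_a:\pH^a(F)[-a]\to F\) inducing the identity on \(\pH^a\). The sum of the maps
\(v\circ s_a\circ\pH^a(u)[-a]\) is a morphism \(\bigoplus_a\pH^a(F')[-a]\to F'\). It induces the
identity on perverse cohomology, so it is an isomorphism. The boundary maps for \(F'\) are summands
of those for \(F\).
\end{proof}

We call \(\eta:F\to F(1)[2]\) a \emph{Lefschetz operator} if
\(\eta^a:\pH^{-a}(F)\to\pH^a(F)(a)\) is invertible for all \(a\ge0\). We quote two classical
theorems. The first holds in any triangulated category with a bounded \(t\)-structure and a
\(t\)-exact twist.

\begin{theorem}[Deligne \cite{Deligne}; see also \cite{VdB}]\label{thm:deligne}
If \(F\) admits a Lefschetz operator, then \(F\simeq\bigoplus_a\pH^a(F)[-a]\).
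\end{theorem}

\begin{theorem}[{\cite[Theorems 6.2.5 and 6.2.10]{BBD}}]\label{thm:bbd}
Let \(S\) be a variety over \(\Q\), let \(W\subset\PP^N_S\) be a closed subscheme that is smooth
over \(\Q\) of pure dimension \(s\), and let \(g:W\to S\) be the projection. Then \(c_1(\cO(1))\) is
a Lefschetz operator on \(Rg_*\Q_\ell[s]\), and this complex is decomposed.
\end{theorem}

The cited theorems, with the comparison in \cite[\S6.1.2]{BBD}, give the Lefschetz isomorphisms and
the semisimplicity of the perverse cohomology sheaves over \(\mathbf C\). Semisimplicity inverts the
boundary maps, because a simple \(P\) is either supported on \(Z\) or has \(P_Z=P^Z=0\). Lefschetz
maps and boundary maps commute with extension of the ground field, so they are invertible over
\(\Q\). Theorem~\ref{thm:deligne} then gives the splitting over \(\Q\).

\subsection{Smooth algebraic models}

For the rest of this section let \(A=K\langle z_1,\dots,z_m\rangle\), a regular domain of dimension
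\(m\). By Popescu's theorem \cite[Tag 07GC]{Stacks}, every regular Noetherian \(\Q\)-algebra is a
directed colimit of smooth \(\Q\)-algebras. Write
\[
 A=\varinjlim_\lambda B_\lambda,\qquad S_\lambda=\Spec B_\lambda.
\]
After replacing \(S_\lambda\) by the connected component that receives \(\Spec A\), we may assume
that it is a smooth irreducible variety over \(\Q\). An \emph{approximation of level \(\lambda\)} is
an open subscheme \(S\subset S_\lambda\) containing the image of \(\Spec A\). For such an \(S\), let
\(\gamma:\Spec A\to S\) be the natural map, and put
\[
 r=\dim S-m,\qquad T:D(S)\longrightarrow D(\Spa A),\quad TG=(\gamma^*G)^{\an}[-r].
\]

The following argument is adapted from Step 2 of the proof of \cite[Proposition 2.4]{Yang}.

\begin{lemma}\label{lem:model}
Let \(\cX\subset\PP^N_A\) be a regular closed subscheme of pure codimension \(e\). Descend it to a
closed subscheme of \(\PP^N_{S_\mu}\) for some \(\mu\), and let \(W_\lambda\) be its base change to
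\(S_\lambda\) for \(\lambda\ge\mu\). For all sufficiently large \(\lambda\), there is an
approximation \(S\) of level \(\lambda\) such that \(W_\lambda|_S\) is smooth over \(\Q\) and of
pure codimension \(e\) in \(\PP^N_S\).
\end{lemma}
\begin{proof}
Cover \(\cX\) by finitely many affine open subsets of \(\PP^N_A\), on each of which its ideal is
generated by \(e\) functions \(h_1,\dots,h_e\). For large \(\lambda\), these open subsets and
functions descend to \(\PP^N_{S_\lambda}\), and the \(h_k\) generate the ideal of \(W_\lambda\)
there.

Let \(x\in\cX\) have image \(w\in W_\lambda\), and let \(\fm_x\) and \(\fm_w\) be the maximal ideals
of the local rings of the ambient projective spaces. Since \(\cX\) is regular of codimension \(e\),
the \(h_k\) are linearly independent in \(\fm_x/\fm_x^2\). A linear relation in \(\fm_w/\fm_w^2\)
would map to one in \(\fm_x/\fm_x^2\), so they are also independent at \(w\). Thus \(w\) lies in the
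open set \(W^\circ\subset W_\lambda\) where \(W_\lambda\) is regular of codimension \(e\).

The image of \(W_\lambda\setminus W^\circ\) in \(S_\lambda\) is closed, by properness. It misses the
image of \(\Spec A\), because every point of \(W_\lambda\) above that image lifts to the fiber
product \(\cX\). Take \(S\) to be its complement.
\end{proof}

\subsection{Upper perverse bounds}

The map \(\gamma\) need not be flat, and \(T\) need not be right \(t\)-exact. It becomes so on the
summands of any one complex if the level is large enough.

\begin{proposition}\label{prop:support}
Let \(E\in D^b_c(S_\mu,\Z_\ell)\). For all sufficiently large \(\lambda\ge\mu\), every approximation
\(S\) of level \(\lambda\) has the following property. If \(G\in D(S)\) is a direct summand of a
shift of the pullback of \(E[1/\ell]\), then
\[
 G\in\pD^{\le0}\quad\Longrightarrow\quad TG\in\pD^{\le0}.
\]
\end{proposition}
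\begin{proof}
We denote all pullbacks of \(E\) by the same letter.

\step{Step 1. Choose strata that are complete intersections.}
Let \(\fp\subset A\) be a prime of height \(c\). Since \(A\) is regular, there are
\(t_1,\dots,t_c\in\fp\) generating \(\fp A_\fp\). For a suitable \(u\notin\fp\), the scheme
\[
 \Sigma=\Spec A[1/u]/(t_1,\dots,t_c)
\]
is a dense open subscheme of \(\Spec A/\fp\) on which all the sheaves \(\cH^q(E/\ell)\) are locally
constant. Every \(y\in\Sigma\) satisfies \(\dim\overline{\{y\}}\le m-c\). By Noetherian induction,
finitely many such strata \(\Sigma\) cover \(\Spec A\).

\step{Step 2. Descend the strata.}
For each of these strata, lift \(t_1,\dots,t_c,u\) to some stage of the system, and put
\[
 \Sigma_\lambda=\Spec B_\lambda[1/u]/(t_1,\dots,t_c)
\]
at all later stages. Then \(\Sigma=\varprojlim\Sigma_\lambda\). A constructible sheaf with finite
coefficients that is locally constant on the limit is locally constant at a finite stage, since a
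trivializing finite \'etale cover and the trivialization both descend \cite[IX, 2.7]{SGA4}. Take
\(\lambda\) so large that every \(\cH^q(E/\ell)\) is locally constant on every \(\Sigma_\lambda\).

\step{Step 3. Bound the supports.}
Let \(S\) and \(G\in\pD^{\le0}\) be as in the statement. Suppose that \(\cH^q(\gamma^*G)\) has a
nonzero stalk at a point \(y\) of the stratum \(\Sigma\). Let \(\xi\) be the generic point of an
irreducible component of \(\Sigma_\lambda\) through \(\gamma(y)\). It belongs to \(S\), because \(S\)
is open. The specialization map \(E_{\gamma(y)}\to E_\xi\) is a map of perfect \(\Z_\ell\)-complexes.
It is invertible modulo \(\ell\) by Step 2, hence invertible. The same is then true of its rational
summand \(G_{\gamma(y)}\to G_\xi\). Therefore \(\cH^q(G)_\xi\ne0\), and
\[
 m+r-c\le\dim\overline{\{\xi\}}\le-q.
\]
The first inequality is Krull's height theorem on the variety \(S\), and the second is the support
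condition for \(G\). It follows that \(\dim\overline{\{y\}}\le m-c\le-q-r\). Equivalently,
\begin{equation}\label{eq:support}
 \dim\supp\cH^n(\gamma^*G[-r])\le-n\qquad\text{for all }n.
\end{equation}

\step{Step 4. Analytify.}
Write \(\cH^n(\gamma^*G[-r])=\cG_n[1/\ell]\), where \(\cG_n\) is a torsion-free constructible
\(\Z_\ell\)-sheaf on \(\Spec A\). Then \(\cG_n/\ell\) is a sheaf with the same support as
\(\cG_n[1/\ell]\). Analytification preserves the dimensions of closed subsets, so
\eqref{eq:support} and (F1) give \(\cG_n^{\an}[1/\ell][-n]\in\pD^{\le0}\). The complex \(TG\) is a
successive extension of these objects.
\end{proof}

\section{Projective decomposition}\label{sec:decomposition}

\subsection{Smooth sources}

\begin{theorem}\label{thm:smooth}
Let \(f:X\to Y\) be projective, with \(Y\) qcqs and \(X\) smooth of pure dimension \(d\), and put
\(F=Rf_*\Q_\ell[d]\). The first Chern class \(\eta\) of a relatively ample line bundle is a
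Lefschetz operator on \(F\), and \(F\) is decomposed.
\end{theorem}
\begin{proof}
Fix a closed subset \(i:Z\hookrightarrow Y\). By Theorem~\ref{thm:deligne}, it is enough to show
that \(\eta\) is a Lefschetz operator and that the maps \(c_Z(\pH^a(F))\) are invertible.

\step{Step 1. Reduce to a polydisc.}
Both assertions can be tested on a finite affinoid cover of \(Y\). Neither changes if we replace the
line bundle by a positive power, or, by (F2), if we compose \(f\) with a closed immersion. We may
therefore assume that \(Y=\Spa A\) with \(A=K\langle z_1,\dots,z_m\rangle\), that \(X\) is closed in
\(\PP^N_Y\), and that \(\eta=c_1(\cO(1))\).

By relative GAGA \cite[Example 3.2.6]{Conrad}, \(X\) and \(Z\) are the analytifications of closed
subschemes \(\cX\subset\PP^N_A\) and \(\cZ\subset\Spec A\). The completed local rings of \(\cX\) at
closed points are those of \(X\) \cite[Example 2.2.11]{Conrad}. Hence \(\cX\) is regular of pure
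codimension \(m+N-d\). By absolute purity \cite[XVI, Theorem 3.1.1]{ILO}, its dualizing complex is
\(\Q_\ell(d)[2d]\). Proper pushforward of schemes commutes with duality, so (F3) gives
\begin{equation}\label{eq:selfdual}
 \DD F\simeq F(d).
\end{equation}
Only the existence of such an isomorphism will be used.

\step{Step 2. Choose the model.}
Descend \(\cX\) and \(\cZ\) to closed subschemes \(W_\mu\subset\PP^N_{S_\mu}\) and
\(i_\mu:Z_\mu\hookrightarrow S_\mu\). Let \(g_\mu:W_\mu\to S_\mu\) be the projection, and put
\[
 E=Rg_{\mu*}\Z_\ell\oplus i_{\mu*}i_\mu^*Rg_{\mu*}\Z_\ell.
\]
By proper base change, the formation of \(E\) commutes with every pullback. Take \(\lambda\) large
enough for Lemma~\ref{lem:model} and for Proposition~\ref{prop:support} applied to \(E\). Let \(S\)
be the approximation given by the lemma, and let \(g:W\to S\) and \(i_S:Z_S\hookrightarrow S\) be the
base changes of \(g_\mu\) and \(i_\mu\). Then \(W\) is smooth of pure dimension \(d+r\). Put
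\[
 F_S=Rg_*\Q_\ell[d+r],\qquad P_a=\pH^a(F_S),\qquad Q_a=TP_a.
\]
Proper base change and (F3) give \(TF_S\simeq F\) and \(Ti_{S*}i_S^*\simeq i_*i^*T\). Applying \(T\)
to the isomorphisms of Theorem~\ref{thm:bbd}, we obtain
\begin{equation}\label{eq:summands}
 F\simeq\bigoplus_aQ_a[-a],\qquad Q_{-a}\simeq Q_a(a).
\end{equation}
Since \(P_a\) is a summand of \(F_S[a]\), Proposition~\ref{prop:support} gives
\(Q_a\in\pD^{\le0}\).

\step{Step 3. Relative hard Lefschetz.}
Let \(n_{a,b}\) be the length of \(\pH^b(Q_a)\). These numbers are finite, and almost all are zero.
By \eqref{eq:summands}, the length of \(\pH^k(F)\) is \(\sum_{a+b=k}n_{a,b}\), and by
\eqref{eq:selfdual} it is an even function of \(k\). Also \(n_{-a,b}=n_{a,b}\), by
\eqref{eq:summands}. These two symmetries give
\[
 \sum_{a,b}(a+b)\,n_{a,b}=0,\qquad\sum_{a,b}a\,n_{a,b}=0,
 \qquad\text{and hence}\qquad\sum_{a,b}b\,n_{a,b}=0.
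\]
We know that \(n_{a,b}=0\) for \(b>0\). It follows that \(n_{a,b}=0\) for \(b<0\) as well, so every
\(Q_a\) is perverse.

Consequently \(T\) carries the perverse truncation triangles of \(F_S\) to those of \(F\). Thus
\(\pH^a(F)=Q_a\), and \(T\) commutes with perverse cohomology on morphisms between shifts and twists
of \(F_S\). By functoriality of Chern classes, \(T\) carries the operator \(c_1(\cO(1))\) on \(F_S\)
to \(\eta\). So \(\eta^a:Q_{-a}\to Q_a(a)\) is the image under \(T\) of the algebraic Lefschetz
isomorphism, and is invertible.

\step{Step 4. The boundary maps.}
By Theorem~\ref{thm:bbd} and Lemma~\ref{lem:formal}(i), we have \(P_a=J\oplus I\), where \(J\) is
supported on \(Z_S\) and \(i_{S*}i_S^*I\in\pD^{\le-1}\). Then \(Q_a=TJ\oplus TI\). Both summands are
perverse, and \(TJ\) is supported on \(Z\). The complex \(i_{S*}i_S^*I\) is a summand of a shift of
\(i_{S*}i_S^*F_S\), so Proposition~\ref{prop:support} gives
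\[
 i_*i^*TI\simeq T(i_{S*}i_S^*I)\in\pD^{\le-1}.
\]
Thus \((TI)^Z=0\), while \(c_Z(TJ)\) is the identity. Hence \(c_Z(Q_a):(Q_a)_Z\to(Q_a)^Z\) is an
epimorphism.

By \eqref{eq:selfdual} and \eqref{eq:summands}, we have
\(\DD Q_a\simeq Q_{-a}(d)\simeq Q_a(a+d)\). Therefore
\[
 \DD\bigl((Q_a)^Z\bigr)\simeq(\DD Q_a)_Z\simeq(Q_a)_Z(a+d).
\]
The source and target of the epimorphism \(c_Z(Q_a)\) thus have the same finite length, so it is an
isomorphism.
\end{proof}

\subsection{Singular sources}

We pass to arbitrary \(X\) by resolution, as in \cite[\S3.4]{Yang}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space \(X\) is qcqs and has finitely many irreducible components. By the definition of
\(\IC_X\), we may assume that \(X\) is reduced and irreducible, of dimension \(d\). Temkin's theorem
\cite[Theorem 5.2.2]{Temkin} gives a finite composite of blow-ups \(\pi:\widetilde X\to X\), with
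\(\widetilde X\) smooth of pure dimension \(d\), that is an isomorphism over the smooth locus
\(j:U\hookrightarrow X\).

Both \(\pi\) and \(f\pi\) are projective. To see this, let \(H\) be relatively ample for \(f\), and
let \(\beta:X'\to X\) be one blow-up. Over each member of a suitable finite affinoid cover of \(Y\),
the space \(X\) and the center of \(\beta\) are algebraic by GAGA. Hence
\(\cO_{X'}(1)\otimes\beta^*H^{\otimes n}\) is relatively ample for \(f\beta\) when \(n\) is large
\cite[Tag 0C4K]{Stacks}. Now iterate, starting from \(f\) or from the identity of \(X\).

By Theorem~\ref{thm:smooth}, the complex \(R\pi_*\Q_\ell[d]\) is decomposed. Its summand
\(P=\pH^0(R\pi_*\Q_\ell[d])\) restricts to \(\Q_\ell[d]\) on \(U\), so \(\IC_X=j_{!*}j^*P\) is a
summand of \(P\) by Lemma~\ref{lem:formal}(i). Thus
\begin{equation}\label{eq:retract}
 \IC_X\text{ is a direct summand of }R\pi_*\Q_\ell[d].
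\end{equation}
It follows that \(Rf_*\IC_X\) is a summand of \(R(f\pi)_*\Q_\ell[d]\), which is decomposed by
Theorem~\ref{thm:smooth}. Parts (iii) and (ii) of Lemma~\ref{lem:formal} complete the proof.
\end{proof}

\section{An application and an example}\label{sec:remarks}

\subsection{De Rham intersection cohomology}

\begin{proof}[Proof of Corollary~\ref{cor:derham}]
The deduction is the one given in \cite[\S4.3]{Yang}. We may assume that \(X\) is reduced and
irreducible of dimension \(d\). The splitting \eqref{eq:retract} is defined over \(K\), so
\(H^n(X_C,\IC_X)\) is a Galois-equivariant summand of \(H^{n+d}(\widetilde X_C,\Q_p)\). Since
\(\widetilde X\) is smooth and proper, the latter is de Rham \cite[Corollary 1.8]{Scholze}.
\end{proof}

\subsection{Dependence on the approximation}

The following example, taken from \cite[Example 5.2]{Yang}, shows that smoothness of the model does
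not by itself give the conclusion of Proposition~\ref{prop:support}.

\begin{example}
Let \(S=\mathbf A^4_\Q\), and let \(g:W\to S\) be a small resolution of the cone \(xy=zw\). Let
\(A=K\langle x,z,w\rangle\), and define \(\gamma\) by \(y=-x\), so that \(r=1\). Both \(W\) and its
pullback to \(A\) are regular. The origin of \(\Spec A\) is the pullback of the line
\(Z_S=\{x=z=w=0\}\). For \(F_S=Rg_*\Q_\ell[3]\), the complex \(G=i_{S*}i_S^*F_S\) has a constant
sheaf on \(Z_S\) in degree \(-3\) and the skyscraper \(H^2(\PP^1,\Q_\ell)\) at the vertex in degree
\(-1\). Thus \(G\in\pD^{\le-1}\), whereas \(TG\) has a nonzero stalk in degree \(0\). The cause is
that \(F_S\) is not locally constant along the line. Step 2 of Proposition~\ref{prop:support} removes
this jump by passing to a higher level.
\end{example}

\end{document}
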